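\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\DD}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fib}{\operatorname{Fib}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the size of symmetry algebras of distributions]
{On the size of symmetry algebras of vector distributions of arbitrary rank}
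\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every rank, the order of growth in $n$ of the largest finite dimension of the symmetry algebra of an analytic bracket-generating distribution on an $n$-dimensional manifold. No condition is imposed on the growth vector, the Tanaka symbol or the abnormal extremals. In rank $2$ the growth is known to be linear. We prove that it is exponential in rank $3$ and doubly exponential in every rank greater than $3$.

The upper bound in rank $3$ comes from a sharp estimate for spaces of polynomials that are affine along a family of flows, which we prove by reduction to characteristic $2$. In particular, a rank $3$ distribution with $6$-dimensional square has at most $2^{n+1}+n-6$ independent symmetries, whether or not it is of maximal class.

The lower bound in higher rank comes from a universality theorem: the solution space of any homogeneous linear analytic system of partial differential equations is an ideal of finite codimension in the symmetry algebra of a rank $4$ distribution. We apply it to new first order systems with doubly exponentially many solutions.
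\end{abstract}

\maketitle

\section{Introduction}

One of the first things expected from a solution of an equivalence problem is a bound for the dimension of the symmetry algebra. For distributions with growth vectors $(2,3,5)$ and $(3,6)$ the bounds $14$ and $21$ are due to Cartan~\cite{Cartan} and Bryant~\cite{Bryant}. Doubrov and Zelenko started a program of obtaining canonical frames, and with them such bounds, on manifolds of arbitrary dimension $n$ by means of abnormal extremals \cite{DZ2,DZ3,DZJ}. Their constructions apply to the distributions of so-called maximal class.

In rank $2$ this program is complete. Day and Zelenko~\cite{DayZ} removed the assumption of maximal class, and for $n\ge 8$ a finite-dimensional symmetry algebra has dimension at most $2n-1$. For rank $3$ distributions with $6$-dimensional square $D^2=D+[D,D]$, it was found in~\cite{DZ3} that the dimension can grow exponentially. The model studied in~\cite{DZL} has $\Fib_{n-1}+n+2$ independent symmetries, where $\Fib_j$ are the Fibonacci numbers. However, Day, Doubrov and Zelenko~\cite{DDZ} showed that in rank $3$ the class need not be maximal, and that for $n=8$ a distribution of non-maximal class has more symmetries than all those of maximal class. Beyond maximal class there are general finiteness theorems \cite{Tanaka,Krug,DZP}, but they give no explicit bound in terms of $n$.

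In this article we find the order of growth of the best bound for every rank, with no genericity assumptions. Manifolds are connected and, unless stated otherwise, all objects are real analytic. Let $\sym(D,q)$ be the Lie algebra of germs at $q$ of infinitesimal symmetries of a distribution $D$. We call $D$ \emph{rigid} if $\sym(D,q)$ is finite-dimensional for every $q$, and we set
\[
S_l(n)=\sup\,\dim\sym(D,q),
\]
where the supremum is taken over all rigid bracket-generating distributions $D$ of rank $l$ on $n$-dimensional manifolds and over all points $q$. Thus $S_2(n)=2n-1$ for $n\ge8$. We first describe the constructions and then state the result.

\subsection{Polynomials that are affine along flows}
A symmetry of $D$ defines a function on the annihilator of $D$ that is linear on the fibers and constant along abnormal extremals. This leads to the problem of bounding the dimension of a space of functions that are affine along each of several flows. For a bracket-generating nilpotent family of flows on a $d$-dimensional space we prove the sharp bound $2^d$ (Theorem~\ref{frob}). The bound does not depend on the brackets of the flows, and this is why maximality of class is not needed.

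As a first application, let $D$ have rank $l\ge3$ and a square of the largest possible dimension $l(l+1)/2$. Then $D$ has fewer than $\binom l3 2^{n+l-2}+n$ independent symmetries (Theorem~\ref{square}).

\subsection{Distributions and linear systems}
An abelian algebra of symmetries of $D$ consists of solutions of a linear system
\begin{equation}\label{HL}
\xi f\in L\quad\text{for all }\xi\in H.
\end{equation}
Here $H$ is a distribution on the space $B$ of orbits of the algebra, $f$ is a vector-valued function on $B$, $L$ is a subbundle of a trivial vector bundle over $B$, and $\rank H+\rank L=\rank D$. We call $\rank L$ the number of \emph{inputs}. The difference between ranks $3$ and $4$ is the difference between one input and two.

\textbf{(a) One input.} If a system with one input has a finite-dimensional solution space, then this space is at most exponentially large (Proposition~\ref{oneinput}). Since a large Lie algebra has a large abelian subalgebra, we get a bound for all rigid distributions of rank $3$. It covers the distributions with $5$-dimensional square and involutive square root, which were left aside in~\cite{DZ3}, even when their Tanaka prolongation is infinite-dimensional.

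\textbf{(b) Two inputs.} Every homogeneous linear system can be rewritten in the form \eqref{HL} with $\rank H=\rank L=2$. Moreover, this can be done so that the solutions have finite codimension in the symmetry algebra of the resulting rank $4$ distribution (Theorem~\ref{univ}).

\textbf{(c) Systems with many solutions.} We construct first order linear systems in $3k+1$ variables whose solution spaces have finite dimension at least $2^{2^k}$ (Proposition~\ref{squaring}).

Together these constructions give the following result.

\medskip
\textbf{Main Theorem.} \emph{For every $n\ge7$,
\begin{equation}\label{main3}
\Fib_{n-1}+n+2\ \le\ S_3(n)\ \le\ 4^n .
\end{equation}
For every $l\ge4$ and $n\ge 3l+19$,
\begin{equation}\label{main4}
2^{2^{\lfloor (n-3l+3)/22\rfloor}}\ \le\ S_l(n)\ \le\ n\,(4n)^{n2^n}.
\end{equation}
In particular, $S_3(n)=2^{\Theta(n)}$, and $S_l(n)=2^{2^{\Theta(n)}}$ for each fixed $l\ge4$.}
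\medskip

The new parts are the upper bound in \eqref{main3} and the lower bound in \eqref{main4}. The lower bound in \eqref{main3} is the example of~\cite{DZL}. The upper bound in \eqref{main4} is a version of the weak B\'ezout inequality of Grigoriev~\cite{Grig}. He states it for rational coefficients, so we include a short proof that covers analytic ones.

\subsection{Consequences and remaining questions}
A bundle carrying a canonical frame has dimension at least that of the symmetry algebra. Hence any construction of canonical frames for all rigid distributions of a given rank $l\ge4$ must use bundles of doubly exponential dimension. The space of $\mu$-jets of vector fields at a point has dimension at most $n(\mu+1)^n$, so the order of the jet that determines a symmetry can be doubly exponential too.

Grigoriev asked in~\cite{Grig} how sharp his doubly exponential inequality is. Kondratieva~\cite{Kond} notes that no doubly exponential lower bound was known. Proposition~\ref{squaring} provides one.

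It is asked in~\cite{DZL} how large a finite-dimensional Tanaka prolongation of an $n$-dimensional graded nilpotent Lie algebra can be. All our upper bounds apply to this question, and for three generators the answer is $2^{\Theta(n)}$. For an unrestricted number of generators we give examples of dimension at least $n^{(1-o(1))n}$ (Proposition~\ref{flat}), but we do not determine the order of growth. Nor do we find the exact base of the exponential in rank $3$. In particular, the conjecture of~\cite{DDZ} that for $n>8$ the most symmetric distribution with $6$-dimensional square is of maximal class is not settled here.

\section{General bounds for symmetry algebras}

\subsection{The rank of a linear system}\label{ss:rank}
Let $U\subset\C^m$ be a polydisc, $K$ the field of meromorphic functions on $U$, and $\DD=K[\p_1,\dots,\p_m]$. A homogeneous linear system with $N$ unknowns and holomorphic coefficients is given by elements $f_1,\dots,f_s\in\DD^N$. Its \emph{rank} is $\rho=\dim_K\DD^N/\sum\DD f_i$. We use two classical facts. If $\rho<\infty$, then the germs of holomorphic solutions at any point form a space of dimension at most $\rho$. If $\rho=\infty$, then by Riquier's existence theorem \cite[Ch.~VIII]{Ritt} this space is infinite-dimensional at all points outside a proper analytic subset of $U$.

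The symmetries of a distribution on an $n$-dimensional manifold are the solutions of a first order system with $m=N=n$. A proper analytic subset of a polydisc with real center does not contain all its real points. Therefore for a rigid distribution this system has finite rank, and the local complexification of a rigid distribution is again rigid.

A finite-dimensional space of analytic germs at a point embeds into the space of germs at every nearby point. So in proving upper bounds we may, and repeatedly will, move to a nearby generic point.

\begin{prop}\label{bezout}
If a first order system with $N$ unknowns in $m$ variables has finite rank $\rho$, then $\rho\le N(4N)^{m2^m}$.
\end{prop}

\begin{proof}
We follow the idea of Dub\'e~\cite{Dube} of comparing Hilbert polynomials. Let $S=\mathbb Q[\theta_0,\dots,\theta_m]$. By Gotzmann's theorem \cite[Theorem 4.3.2]{BH}, for any homogeneous ideal $I$ the Hilbert polynomial of $S/I$ has the form
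\begin{equation}\label{gotz}
\sum_{i=1}^{g}\binom{t+a_i-i+1}{a_i},\qquad m\ge a_1\ge\dots\ge a_g\ge0,
\end{equation}
and the saturation of $I$ is generated in degrees at most $g$.

Let $\DD_t$ be the space of operators of order at most $t$, and fix a term order on the monomials $\p^\alpha e_j$ of $\DD^N$ that refines $|\alpha|$. Suppose that left $K$-subspaces $W_t\subset\DD_t^N$ satisfy $\DD_1W_t\subset W_{t+1}$. Then the monomials $\theta_0^{t-|\alpha|}\theta^\alpha e_j$, where $\p^\alpha e_j$ is the leading monomial of an element of $W_t$, span a monomial submodule of $S^N$ with Hilbert function $\dim_KW_t$.

Applying this to $W_t=\sum_i\DD_{t-1}f_i$, we get a submodule $\bigoplus_{j=1}^N I_je_j$. Applying it to
\[
W^i_t=\Bigl\{P\in\DD_t: Pf_i\in\sum_{j<i}\DD_tf_j\Bigr\},\qquad 1\le i\le s,
\]
we get ideals $I_{N+i}$. Clearly $\dim W_t=\sum_i\dim\DD_{t-1}/W^i_{t-1}$. Hence the Hilbert polynomials $P_j$ of $S/I_j$ satisfy
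\begin{equation}\label{hilb}
\sum_{j\le N}P_j(t)+\sum_{j>N}P_j(t-1)=N\binom{t+m}{m}.
\end{equation}
By \eqref{gotz} the left side is a sum of terms $\binom{t+a-b}{a}$. Let $G_k$ be the number of terms with $a\ge k$. Then $G_m=N$, and $0\le b\le G_a$ in each term. Take the $k$th backward difference of \eqref{hilb} at $t=0$. The right side gives $N$. A term with $a<k$ gives $0$, a term with $a=k$ gives $1$, and a term with $a=k+j$ gives $\binom{j-b}{j}$, which has absolute value at most $G_{k+j}^{\,j}$. Therefore
\[
G_k\le N+G_{k+1}+\sum_{j\ge1}G_{k+j}^{\,j+1}.
\]
Put $Q_k=(4N)^{2^{m-k}}$. Descending induction gives $G_k\le Q_k/4$. Indeed, since $j+1\le2^j$, for $k<m$ the three summands above are at most $Q_k/16$, $Q_k/16$ and $Q_k/12$.

Setting $\theta_0=1$ in $I_1,\dots,I_N$, or equivalently in their saturations, we obtain the components of the initial module of $\sum\DD f_i$. These are monomial ideals in $m$ variables, generated in degrees at most $G_0$, whose colengths are finite and add up to $\rho$. Hence $\rho\le NG_0^m$.
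\end{proof}

This proves the upper bound in \eqref{main4}.

\subsection{Nilpotent approximation}\label{ss:nilp}
Let $D$ be bracket-generating and let $q$ be a \emph{regular} point, that is, the powers $D^j=D^{j-1}+[D,D^{j-1}]$ have constant rank near $q$. Regular points are generic. The \emph{Tanaka symbol} of $D$ at $q$ is the graded nilpotent Lie algebra $\m=\bigoplus_{j\ge1}\m_{-j}$, where $\m_{-j}=D^j(q)/D^{j-1}(q)$. The \emph{flat distribution} of type $\m$ is the left-invariant distribution defined by $\m_{-1}$ on the simply connected group $G$ with Lie algebra $\m$. The \emph{Tanaka prolongation} $\g(\m)$ is the algebra of its polynomial symmetries~\cite{Tanaka}.

Let $X_1,\dots,X_l$ be a frame of $D$. There are weighted coordinates near $q$, identified with coordinates on $G$, in which $X_i=\hat X_i+(\text{terms of higher weight})$, where the $\hat X_i$ are the left-invariant fields of a basis of $\m_{-1}$ \cite{Bel}. Passing to the parts of lowest weight does not change the dimension of a finite-dimensional space of analytic germs. This has two standard consequences.

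\begin{itemize}
\item[(N1)] Consider a linear system in which each equation is homogeneous in $X_1,\dots,X_l$ and has constant coefficients. The dimension of its space of solution germs at $q$ does not exceed that of the space of polynomial solutions of the same system in $\hat X_1,\dots,\hat X_l$.
\item[(N2)] $\dim\sym(D,q)\le\dim\g(\m)$; see also~\cite{Krug}.
\end{itemize}
We shall also use the Tanaka--Spencer finiteness criterion in the form given in~\cite{DR}.
\begin{itemize}
\item[(N3)] If $\rank\ad w\ge2$ for every non-zero $w\in\m_{-1}\otimes\C$, then $\dim\g(\m)<\infty$.
\end{itemize}

\section{Polynomials that are affine along flows}

\subsection{Reduction to characteristic 2}
Functions on a nilpotent group that are affine along horizontal lines were studied in \cite{LMR,AL}. It is proved in~\cite{AL} that they form a finite-dimensional space. We need a bound for its dimension. Our use of the Frobenius map is in the spirit of Steinberg's tensor product theorem~\cite{Steinberg}.

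\begin{thm}\label{frob}
Let $R$ be a polynomial ring over $\C$ whose variables have positive integer weights. Let $E_1,\dots,E_r$ be derivations of $R$ that strictly lower the weighted degree and whose common kernel is $\C$. Let $W\subset R$ be a subspace such that $E_i^2W=0$ for all $i$. If $W$ generates a field of transcendence degree at most $d$ over $\C$, then $\dim W\le2^d$.
\end{thm}

The polynomials in $d$ variables that are affine in each variable show that the bound is sharp.

\begin{proof}
We may assume that $\dim W<\infty$. Extend the $2$-adic absolute value of $\mathbb Q$ to a non-archimedean absolute value $|\cdot|$ on $\C$. Its residue field $k$ is algebraically closed of characteristic $2$.

\noindent $1^\circ$. \emph{A multiplicative norm.} Put $E_i^{(a)}=E_i^a/a!$. By a \emph{word} we mean a product, possibly empty, of operators $E_i^{(a)}$ with $a\ge1$. Each $f\in R$ is annihilated by all but finitely many words, so we can define
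\[
\|f\|=\max_{w}|(wf)(0)|,
\]
where $w$ runs over all words. If $f\neq0$, then some word takes $f$ to a non-zero element of the common kernel of the $E_i$. Hence $\|\cdot\|$ is a non-archimedean norm. Clearly $\|E_i^{(a)}f\|\le\|f\|$.

Let $(i_1,\dots,i_N)$ be the sequence $(1,\dots,r)$ repeated $M$ times. The map
\[
f\mapsto\bigl(e^{t_1E_{i_1}}\cdots e^{t_NE_{i_N}}f\bigr)(0)
\]
is a ring homomorphism $R\to\C[t_1,\dots,t_N]$. If $M\ge\deg f$, then $\|f\|$ is the largest absolute value of a coefficient of the image of $f$. By Gauss's lemma, $\|fg\|=\|f\|\,\|g\|$.

\noindent $2^\circ$. \emph{The reduced ring.} It follows that $\bar R=\{\|f\|\le1\}/\{\|f\|<1\}$ is an integral domain containing $k$. The operators $E_i^{(a)}$ act on $\bar R$, and
\[
\varepsilon_i=\sum_{a\ge0}t^aE_i^{(a)}\colon\bar R\to\bar R[t]
\]
is a ring homomorphism. If $\|E_i^{(a)}f\|<1$ for all $i$ and all $a\ge1$, then $\|f-f(0)\|<1$. Thus an element of $\bar R$ annihilated by all these operators belongs to $k$.

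The space $W$ has a basis $f_1,\dots,f_s$ of elements of norm $1$ whose classes $\bar f_j$ are linearly independent over $k$. Indeed, choose $f_1\in W$ and a word $w_1$ with $\|f_1\|=(w_1f_1)(0)=1$, pass to the hyperplane $(w_1f)(0)=0$ of $W$, and continue. The matrix $(w_if_j)(0)$ is then unitriangular.

Let $K$ be the field generated over $k$ by the $\bar f_j$. Any $d+1$ of the $f_j$ satisfy a polynomial relation. If we scale it so that its largest coefficient has absolute value $1$, it reduces to a non-trivial relation over $k$. So $K$ has transcendence degree at most $d$. Since $k$ is perfect, $K$ has degree at most $2^d$ over its subfield of squares.

\noindent $3^\circ$. \emph{Independence over the squares.} Suppose that $s>2^d$. After clearing denominators we get a relation
\begin{equation}\label{rel}
\sum_j c_j^2\bar f_j=0,
\end{equation}
where $c_j\in\bar R$ are not all zero. Apply $\varepsilon_i$. Since $E_i^{(a)}f_j=0$ for $a\ge2$ and the characteristic is $2$,
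\[
\sum_j\Bigl(\sum_a t^{2a}(E_i^{(a)}c_j)^2\Bigr)(\bar f_j+tE_i\bar f_j)=0 .
\]
The coefficient of $t^{2a}$ shows that the tuple $(E_i^{(a)}c_j)_j$ also satisfies \eqref{rel}. As long as one of these tuples with $a\ge1$ is non-zero, replace $(c_j)$ by it. The degrees of representatives decrease, so the process stops. It stops at a non-zero tuple of elements of $k$, which contradicts the independence of the $\bar f_j$.
\end{proof}

\begin{cor}\label{carnot}
Let $\m$ be a graded nilpotent Lie algebra of dimension $d$ generated by $\m_{-1}$, and let $\hat X_1,\dots,\hat X_r$ be a basis of $\m_{-1}$, regarded as left-invariant fields on $G$. Let $1\le e\le r$. Then the polynomials $F$ on $G\times\{(t_2,\dots,t_e)\}$ such that
\[
\Bigl(\hat X_1+\sum_{i=2}^e t_i\hat X_i\Bigr)F=0,\qquad \p_{t_i}^2F=0\quad(2\le i\le e),\qquad \hat X_i^2F=0\quad(i>e)
\]
form a space of dimension at most $2^{d+e-2}$.
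\end{cor}

\begin{proof}
Double the weights of the coordinates on $G$ and give each $t_i$ weight $1$. The $r$ derivations in the statement lower the degree. A polynomial in their common kernel does not depend on $t$ and is annihilated by all $\hat X_i$, so it is constant. Finally, the solutions are first integrals of a non-zero vector field in $d+e-1$ variables. They therefore generate a field of transcendence degree at most $d+e-2$.
\end{proof}

\subsection{Distributions with the largest possible square}

\begin{thm}\label{square}
Let $D$ be a bracket-generating distribution of rank $l\ge3$ on an $n$-dimensional manifold, and let $\dim D^2=l(l+1)/2$ at generic points. Then for every point $q$
\[
\dim\sym(D,q)\le\binom l3\,2^{n+l-2}+n-\frac{l(l+1)}2 .
\]
The same bound holds for the Tanaka prolongation of the symbol at every regular point. For $l=3$ the bound is $2^{n+1}+n-6$.
\end{thm}

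\begin{proof}
By (N2) it suffices to bound $\dim\g(\m)$, where $\m_{-1}=V$ and $\m_{-2}=\wedge^2V$. Using left translations, write a polynomial vector field on $G$ as $v=\sum v_j$ with $v_j\colon G\to\m_{-j}$. It is a symmetry if and only if
\begin{equation}\label{symeq}
\xi(v_{j+1})=-[\xi,v_j]\qquad\text{for all }\xi\in V,\ j\ge1,
\end{equation}
where the left side is the derivative along $\xi$ and the bracket is taken in $\m$. In particular, $\xi\wedge\xi(v_2)=0$. Put
\[
\xi=\hat X_1+\sum_{i=2}^lt_i\hat X_i,\qquad F_v=\xi\wedge v_2 .
\]
Each of the $\binom l3$ components of $F_v$ satisfies the equations of Corollary~\ref{carnot} with $d=n$ and $e=l$.

If $F_v=0$, then $v_2=0$ because $l\ge3$, and then $v_1=0$ by \eqref{symeq}. By \eqref{symeq} again, such a field is determined by the values of $v_3,v_4,\dots$ at the identity. So the kernel of $v\mapsto F_v$ has dimension at most $n-l(l+1)/2$.
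\end{proof}

\begin{rem}
For a smooth bracket-generating distribution all of whose points are regular, the dimension of the symmetry algebra is at most the supremum of the dimensions of the Tanaka prolongations of its symbols~\cite{Krug}. Hence Theorem~\ref{square} holds for such distributions as well.
\end{rem}

\section{Symmetries of arbitrary rank 3 distributions}

In this section all objects are holomorphic, as subsection~\ref{ss:rank} allows.

\subsection{Linear systems with one input}

\begin{lem}\label{two}
Let $X_1,\dots,X_r$, $r\ge2$, be a frame of a bracket-generating distribution on a $d$-dimensional manifold. At a regular point, the germs of solutions of each of the systems
\begin{align}
&X_1p_1=X_2p_2,\qquad X_ip_j=0\quad(j=1,2,\ i\ne j),\label{sysA}\\
&X_2^2\,p=0,\qquad X_ip=0\quad(i\ne2)\label{sysB}
\end{align}
form a space of dimension at most $2^d$.
\end{lem}

\begin{proof}
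By (N1) we may replace $X_i$ by $\hat X_i$ and consider polynomial solutions. For \eqref{sysA} apply Corollary~\ref{carnot} with $e=2$ to $F=p_2-t_2p_1$. For \eqref{sysB} apply it with $e=1$ to $F=p$.
\end{proof}

\begin{prop}\label{oneinput}
Let $H$ be a bracket-generating distribution on a manifold $B$ of dimension $d\ge1$, and let $L$ be a line subbundle of $B\times\C^N$. Suppose that at every point the germs of solutions $f\colon B\to\C^N$ of \eqref{HL} form a finite-dimensional space. Then the dimension of this space is at most $2^d+N$.
\end{prop}

\begin{proof}
We use induction on $N$ and work near a generic point. After renumbering the coordinates of $\C^N$, the bundle $L$ is spanned by $(1,\lambda)$, where $\lambda\colon B\to\C^{N-1}$. Write $f=(f_0,\,f_0\lambda-p)$. Then \eqref{HL} becomes
\begin{equation}\label{pl}
\xi p=f_0\,\xi\lambda\qquad\text{for all }\xi\in H.
\end{equation}
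If $f_0=0$, then $p$ is constant. So it is enough to find a linear map from the solutions to a space of dimension at most $2^d$ such that $f_0=0$ on its kernel.

If $d\lambda|_H=0$, then $p=0$ with an arbitrary $f_0$ is a solution, contrary to the assumption. This excludes $N=1$ and starts the induction. Three cases remain.

\noindent $1^\circ$. \emph{The rank of $d\lambda|_H$ is at least $2$.} After renumbering, there is a frame of $H$ with $X_i\lambda_j=\delta_{ij}$ for $j=1,2$. Then $X_ip_j=\delta_{ij}f_0$. So $(p_1,p_2)$ satisfies \eqref{sysA} and determines $f_0$, and Lemma~\ref{two} applies.

In the other two cases the rank is $1$. Let $\Pi\subset H$ be the kernel of $d\lambda|_H$. After renumbering, choose a section $X$ of $H$ with $X\lambda_1=1$, and put $\mu=X\lambda=(1,\mu_2,\dots,\mu_{N-1})$. Then $\xi\lambda=(\xi\lambda_1)\mu$ for all $\xi\in H$.

\noindent $2^\circ$. \emph{The rank is $1$ and $d\mu|_\Pi\neq0$.} We may assume that $d\mu_2|_\Pi\ne0$. Choose a frame of $H$ with $X_i\lambda_1=\delta_{i1}$ and $X_i\mu_2=\delta_{i2}$. By \eqref{pl} we have $\xi p_2=\mu_2\,\xi p_1$. Hence the function $\tilde p=\mu_2p_1-p_2$ satisfies $X_i\tilde p=\delta_{i2}p_1$. Also $X_2p_1=0$ and $X_1p_1=f_0$. So $\tilde p$ satisfies \eqref{sysB} and determines $f_0$, and Lemma~\ref{two} applies again.

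\noindent $3^\circ$. \emph{The rank is $1$ and $d\mu|_\Pi=0$.} Since $f_0=Xp_1$, the solutions of \eqref{pl} correspond bijectively to the functions $p$ with $dp|_\Pi=0$ and $Xp\in\langle\mu\rangle$. Let $\mathcal F$ be the smallest involutive distribution containing $\Pi$, and let $B'$ be its local leaf space. The functions $p$, $\lambda$ and $\mu$ descend to $B'$. In particular, $\dim B'\ge1$.

Consider the distribution spanned by $\mathcal F$, by $X$, and by the iterated brackets $[\eta_1,[\dots,[\eta_j,X]]]$ with sections $\eta_i$ of $\mathcal F$. It contains $H$ and is invariant along $\mathcal F$, so it descends to a bracket-generating distribution $H'$ on $B'$. If $p$ descends to $B'$ and $\zeta p\in\langle\mu\rangle$, then $[\eta,\zeta]p=\eta(\zeta p)\in\langle\mu\rangle$ for every section $\eta$ of $\mathcal F$. Our system is therefore equivalent to the system $\xi p\in\langle\mu\rangle$, $\xi\in H'$, for $p\colon B'\to\C^{N-1}$. The induction hypothesis completes the proof.
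\end{proof}

\subsection{Abelian algebras of symmetries}
We recall a well-known fact with its proof.

\begin{lem}\label{abel}
Every finite-dimensional complex Lie algebra $\g$ has an abelian subalgebra whose dimension $\alpha$ satisfies $\dim\g\le\alpha(\alpha+3)$.
\end{lem}

\begin{proof}
The sum $\bg$ of the radical and a Borel subalgebra of a Levi factor is solvable, and $\dim\g\le2\dim\bg$. Let $\ag$ be a maximal abelian ideal of $\bg$ and $\alpha=\dim\ag$. The ideal $\ag$ is its own centralizer in $\bg$: otherwise Lie's theorem would give a $\bg$-invariant line in the quotient of the centralizer by $\ag$, and hence a larger abelian ideal. So $\bg/\ag$ acts faithfully on $\ag$ by triangular matrices, and $\dim\bg\le\alpha+\alpha(\alpha+1)/2$.
\end{proof}

\begin{thm}\label{rank3}
Let $D$ be a rigid bracket-generating distribution of rank $3$ on an $n$-dimensional manifold. Then $\dim\sym(D,q)\le4^n$ for every point $q$.
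\end{thm}

\begin{proof}
Let $\ag\subset\sym(D,q)$ be an abelian subalgebra, and let $N$ be the dimension of its generic orbits. Near a generic point there are coordinates $(x,y)\in B\times\C^N$ such that $\p_{y_1},\dots,\p_{y_N}\in\ag$. Every element of $\ag$ is tangent to the fibers over $B$ and commutes with the $\p_{y_i}$. So it has the form $f(x)\cdot\p_y$.

The distribution $D$ is invariant under translations in $y$. Hence it projects to a bracket-generating distribution $H$ on $B$, and its vertical part is a subbundle $L\subset B\times\C^N$, with $\rank H+\rank L=3$. Taking a frame of $D$ that does not depend on $y$, we see that $f(x)\cdot\p_y$ is a symmetry if and only if $f$ satisfies \eqref{HL}.

If $L=0$ or $H=0$, then $f$ is constant and $\dim\ag\le n$. If $\rank H=1$, then $\dim B=1$, and \eqref{HL} is an underdetermined system of ordinary differential equations. This contradicts rigidity. In the remaining case $\rank L=1$, and Proposition~\ref{oneinput} gives $\dim\ag\le2^{n-N}+N$. So $\dim\ag\le2^{n-1}+1$ in all cases, and by Lemma~\ref{abel}
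\[
\dim\sym(D,q)\le(2^{n-1}+1)(2^{n-1}+4)\le4^n. \qedhere
\]
\end{proof}

\section{Distributions of higher rank associated with linear systems}

\subsection{Linear systems with doubly exponentially many solutions}

\begin{defin}
A \emph{standard system} of size $(m,a,J)$ on a domain $\Omega\subset\R^m$ is a system
\begin{equation}\label{standard}
\xi_j\,c_{\nu(j)}=\sum_{b=1}^a\gamma_{jb}\,c_b,\qquad j=1,\dots,J,
\end{equation}
for unknown functions $c_1,\dots,c_a$. Here the $\gamma_{jb}$ are functions on $\Omega$, the $\xi_j$ are vector fields that span $T\Omega$ (some of them may be zero), and $\nu$ maps $\{1,\dots,J\}$ onto $\{1,\dots,a\}$.
\end{defin}

Every homogeneous linear system can be brought to this form, with $m\ge2$, without changing its solution space. One introduces derivatives as new unknowns, adds trivial equations and, if necessary, adds a variable on which the unknowns do not depend.

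In the next construction a bounded number of new equations squares the number of solutions. It is essential that the previous system is used only once. This scheme is familiar from the lower bounds of Fischer and Rabin~\cite{FR} and of Mayr and Meyer~\cite{MM}.

\begin{prop}\label{squaring}
Let $N_0=1$ and $N_{k+1}=(N_k+1)^2$, so that $N_k\ge2^{2^k}$ for $k\ge1$. For every $k\ge0$ there is a standard system $\Sigma_k$ of size $(3k+1,\,7k+1,\,12k+1)$ with polynomial coefficients whose germs of solutions at every point form a space of dimension $N_k$.
\end{prop}

\begin{proof}
We construct $\Sigma_k$ with a distinguished variable $t$ and a distinguished unknown $f$ such that the following holds. All germs of solutions are polynomial, and taking the component $f$ is an isomorphism from the solution space onto the space of polynomials in $t$ of degree less than $N_k$. The system $\Sigma_0$ is $\p_tf=0$.

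Given $\Sigma_k$, put $N=N_k$. Add three variables $t_1,t_2,s$, seven unknowns $F,Q_1,Q_2,Q_3,F_1,F_2,\tilde f$, and twelve equations:
\begin{gather}
f=F+sQ_1+s^2Q_2+s^3Q_3,\qquad \p_sF=\p_sQ_1=\p_sQ_2=\p_sQ_3=0,\label{g1}\\
\p_tF=0,\qquad F_i=F+tQ_i,\qquad(\p_t-\p_{t_i})F_i=0\qquad(i=1,2),\label{g2}\\
\p_t\tilde f=0,\qquad F_2=\tilde f+(t+t_2-t_1^{N+1})\,Q_3 .\label{g3}
\end{gather}
All unknowns, old and new, are now functions of all variables. The resulting system $\Sigma_{k+1}$ is standard. Its distinguished variable is $t_1$ and its distinguished unknown is $\tilde f$.

In the old equations the new variables are parameters. These equations say that $f$ is a polynomial in $t$ of degree less than $N$, with arbitrary coefficients depending on $t_1,t_2,s$, and they determine the other old unknowns from $f$. By \eqref{g1}, the functions $F,Q_1,Q_2,Q_3$ are polynomials in $t$ of degree less than $N$ with coefficients depending on $t_1,t_2$ only.

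By \eqref{g2}, $F=F(t_1,t_2)$, and $F_i$ is a polynomial in $t$ of degree at most $N$ with constant term $F$. Comparing powers of $t$ in $(\p_t-\p_{t_i})F_i=0$, we get
\[
F_i=\sum_{j=0}^N\frac{t^j}{j!}\,\p_{t_i}^jF,\qquad \p_{t_i}^{N+1}F=0 .
\]
So $F$ is a polynomial of degree at most $N$ in each of its two variables, $F_1=F(t_1+t,t_2)$ and $F_2=F(t_1,t_2+t)$. Equations \eqref{g3} express the division of $F_2$ with remainder by a monic linear polynomial in $t$. They determine $Q_3$ and give
\[
\tilde f=F(t_1,t_1^{N+1}).
\]

Conversely, for every polynomial $F$ of degree at most $N$ in each variable, the quotients $Q_1,Q_2,Q_3$ defined in this way are polynomials of degree less than $N$ in $t$. So $F$ extends to a unique solution. Finally, the substitution $t_2=t_1^{N+1}$ maps the space of such $F$ isomorphically onto the space of polynomials in $t_1$ of degree less than $(N+1)^2$.
\end{proof}

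\subsection{Reduction to a system with two unknowns}
Fix a standard system \eqref{standard} with $m\ge2$, and integers $r\ge1$ and $e\ge J-1$. The rank of the distribution will be $r+3$, so the main case is $r=1$. Let $Y$ be the manifold with coordinates
\[
x\in\Omega,\qquad \tau,\qquad z_1,\dots,z_a,\qquad w_0,\dots,w_{e-1},\qquad \alpha_i,\beta_i\quad(2\le i\le r).
\]
Let $L_1,\dots,L_J$ be the Lagrange polynomials in $\tau$ of degree $J-1$ with $L_i(j)=\delta_{ij}$, and let $P=\prod_{j=1}^J(\tau-j)$. Define vector fields on $Y$:
\begin{gather*}
\xi=\sum_jL_j\,\xi_j,\qquad A=\sum_jL_j\,\p_{z_{\nu(j)}},\qquad A'=[\p_\tau,A],\\
C=\sum_{j,b}L_j\gamma_{jb}\,\p_{z_b}+P\sum_i\tau^i\p_{w_i},\qquad E=\sum_bz_b\p_{z_b}+\sum_iw_i\p_{w_i}.
\end{gather*}
For fixed $x$ and varying $\tau$, the vectors $\xi$ span all $x$-directions, and the vectors $A$ and $C$ span all $(z,w)$-directions. Introduce further variables $u=u_1,u_2,\dots,u_r$ and set
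\[
X=\xi+u\,\p_\tau+\frac{u^2}2A+\frac{u^3}3E+\frac{u^4}4C+\frac{u^5}5A'+\sum_{i=2}^r(u_i\p_{\alpha_i}+u_i^2\p_{\beta_i}),
\]
\[
X_i=[\p_{u_i},X],\qquad X_{ii}=[\p_{u_i},X_i].
\]
Consider the following equations for two functions $\vf,\psi$ on $Y$, required to hold identically in $u_1,\dots,u_r$:
\begin{equation}\label{star}
X_1\vf=u^3X\psi+u\psi+u^2\vf,\qquad X_i\vf=0\quad(2\le i\le r).
\end{equation}

\begin{lem}\label{encode}
The space of germs of solutions of \eqref{star} at a point of $Y$ is isomorphic to the space of germs of solutions of \eqref{standard} at its projection to $\Omega$.
\end{lem}

\begin{proof}
Compare the coefficients of the monomials in $u_1,\dots,u_r$. Equations \eqref{star} say that $\vf$ and $\psi$ do not depend on $\alpha_i,\beta_i$ and that
\begin{gather}
\p_\tau\vf=0,\qquad A\vf=\psi,\qquad E\vf=\vf,\qquad C\vf=\xi\psi,\qquad A'\vf=\p_\tau\psi,\label{c1}\\
A\psi=E\psi=C\psi=A'\psi=0.\label{c2}
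\end{gather}
These nine equations are the coefficients of $u^0,\dots,u^8$. They imply
\[
A^2\vf=0,\qquad C^2\vf=C\xi\psi=[C,\xi]A\vf .
\]
The fields $A$, $C$ and $[C,\xi]$ are combinations of $\p_{z_b}$ and $\p_{w_i}$ with coefficients depending on $(x,\tau)$ only. Fix $x$. Since $\vf$ does not depend on $\tau$, as a function of $(z,w)$ it is annihilated by the homogeneous operators $A^2$ and $C^2-[C,\xi]A$ with constant coefficients, for all $\tau$ in an interval. A common complex zero of their symbols annihilates $A$ and $C$ for all $\tau$, so it is the zero covector. By the Nullstellensatz, $\vf$ is a polynomial in $(z,w)$. Now $E\vf=\vf$ and $A\vf=\psi$ give
\[
\vf=\sum_bc_b(x)z_b+\sum_id_i(x)w_i,\qquad\psi=\sum_jL_j\,c_{\nu(j)} .
\]
For functions of this form all equations \eqref{c1}, \eqref{c2} hold automatically, except $C\vf=\xi\psi$, which reads
\[
P\sum_{i=0}^{e-1}d_i\tau^i=\sum_{i,j}L_iL_j\,\xi_ic_{\nu(j)}-\sum_{j,b}L_j\gamma_{jb}\,c_b .
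\]
The right side is a polynomial in $\tau$ of degree at most $2J-2$. It vanishes at $\tau=j$ if and only if the $j$th equation \eqref{standard} holds. If all these equations hold, its quotient by $P$ has degree at most $J-2\le e-1$, so the $d_i$ exist and are unique.
\end{proof}

Let $H=\langle X,\p_{u_1},\dots,\p_{u_r}\rangle$ on $Y\times\R^r$.

\begin{lem}\label{base}
There is a non-empty connected open set $B\subset Y\times\R^r$ on which $u\neq0$, the fields
\begin{equation}\label{indep}
X,\qquad X_i,\quad X_{ii}\quad(1\le i\le r),\qquad[X_1,X]
\end{equation}
are linearly independent, and $H$ is a rigid bracket-generating distribution.
\end{lem}

\begin{proof}
At $u=0$ the fields \eqref{indep} span the same space as $\xi$, $[\p_\tau,\xi]$, $\p_\tau$, $A$ and all $\p_{\alpha_i},\p_{\beta_i}$. These are independent for generic $\tau$, because the polynomial curve $\tau\mapsto\xi$ spans a space of dimension $m\ge2$. So the fields \eqref{indep} are independent at generic points.

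Taking brackets of $X$ with the $\p_{u_i}$, and linear combinations, we obtain $\xi$, $\p_\tau$, $A$, $C$, $\p_{\alpha_i}$ and $\p_{\beta_i}$. Further brackets with $\p_\tau$ give the coefficients of $\xi$, $A$ and $C$ as polynomials in $\tau$. Thus $H$ is bracket-generating. Choose $B$ so that all its points are regular for $H$, $u\ne0$, and the fields \eqref{indep} are independent.

Let $\zeta=b_0X+\sum b_i\p_{u_i}$ be a non-zero element of the complexified symbol of $H$. The operator $\ad\zeta$ is non-zero on $\m_{-1}$, since the $X_i$ are independent modulo $H$. It is also non-zero on $\m_{-2}$, since
\[
[\zeta,X_1]=b_0[X,X_1]+b_1X_{11},\qquad[\zeta,X_i]=b_iX_{ii}\quad(i\ge2).
\]
So $\rank\ad\zeta\ge2$, and $H$ is rigid by (N2) and (N3).
\end{proof}

\subsection{The distribution and its symmetries}
Let $M=B\times\R^5$, with coordinates $h,h_1,g,g_1,g_2$ on the second factor. Put $\omega=u^3h_1+uh+u^2g$ and
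\begin{gather*}
\bX=X+h_1\p_h+g_1\p_g+g_2\p_{g_1},\qquad \bZ=\p_u+\omega\,\p_{g_1},\\
D=\langle\,\bX,\ \bZ,\ \p_{u_2},\dots,\p_{u_r},\ \p_{h_1},\ \p_{g_2}\,\rangle .
\end{gather*}
The distribution $D$ has rank $l=r+3$, and $\dim M=m+a+e+3l-5$. It projects onto $H$. Its iterated brackets contain $\p_{g_1}$, $\p_g$ and $\p_h$, hence the whole vertical distribution $\V$ of $M\to B$. So $D$ is bracket-generating.

\begin{lem}\label{project}
Every germ of a symmetry of $D$ projects to a germ of a symmetry of $H$.
\end{lem}

\begin{proof}
It suffices to recover $\V$ from $D$ by natural operations. The non-zero brackets of the frame of $D$ are
\begin{gather*}
[\p_{g_2},\bX]=\p_{g_1},\qquad[\p_{h_1},\bX]=\p_h,\qquad[\p_{h_1},\bZ]=u^3\p_{g_1},\\
[\bZ,\bX]=X_1+\omega\,\p_g-(\bX\omega)\,\p_{g_1},\qquad[\p_{u_i},\bX]=X_i\quad(i\ge2).
\end{gather*}
For $\zeta\in D$ the map $[\zeta,\cdot\,]\colon D\to TM/D$ has rank at least $3$ if the $\bX$-component of $\zeta$ is non-zero, and rank at most $2$ otherwise. So $D$ determines the subdistribution
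\[
\mathcal F_0=\langle\bZ,\p_{u_2},\dots,\p_{u_r},\p_{h_1},\p_{g_2}\rangle .
\]
Using $u\ne0$ and the independence of the fields \eqref{indep}, we obtain in turn
\begin{align*}
\mathcal F&=\mathcal F_0+[\mathcal F_0,\mathcal F_0]=\langle\p_{u_1},\dots,\p_{u_r},\p_{h_1},\p_{g_1},\p_{g_2}\rangle,\\
D_1&=D+\mathcal F=\langle\bX\rangle+\mathcal F,\\
D_2&=D_1+[\mathcal F,D_1]=H+\langle X_1,\dots,X_r\rangle+\V,\\
\mathcal K&=\{\zeta\in\mathcal F:[\zeta,D_2]\subset D_2\}=\langle\p_{h_1},\p_{g_1},\p_{g_2}\rangle,\\
D_3&=D_1+[\mathcal K,D_1]=H+\V .
\end{align*}
Since $H$ has no Cauchy characteristics, $\V$ is the Cauchy characteristic distribution of $D_3$.
\end{proof}

\begin{lem}\label{vertical}
The germs of vertical symmetries of $D$ are exactly the fields
\begin{equation}\label{vert}
v=\Psi\,\p_h+(\bX\Psi)\,\p_{h_1}+\Phi\,\p_g+(\bX\Phi)\,\p_{g_1}+(\bX^2\Phi)\,\p_{g_2}
\end{equation}
with $\Psi=\lambda h+\psi$ and $\Phi=\lambda g+\vf$, where $\lambda$ is a constant and $(\vf,\psi)$ is a solution of \eqref{star}.
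\end{lem}

\begin{proof}
The brackets of a vertical field $v$ with the frame of $D$ are vertical. So $v$ is a symmetry if and only if these brackets have no components along $\p_h$, $\p_g$ and $\p_{g_1}$. For $\bX$ this says that $v$ has the form \eqref{vert} with some functions $\Psi,\Phi$ on $M$. For the other fields of the frame it says that $\Psi$ and $\Phi$ are annihilated by $\mathcal F_0$ and that
\begin{equation}\label{rest}
\p_{g_2}\bX\Phi=\p_{h_1}\bX\Phi=0,\qquad\p_{u_i}\bX\Phi=0\quad(i\ge2),\qquad\bZ\bX\Phi=v(\omega).
\end{equation}
Functions annihilated by $\mathcal F_0$ are annihilated by $\mathcal F$. So $\Psi$ and $\Phi$ depend only on $h$, $g$ and the point of $Y$. Then $\bX\Phi=X\Phi+h_1\Phi_h+g_1\Phi_g$, and \eqref{rest} becomes
\begin{gather*}
\Phi_h=0,\qquad X_i\Phi=0\quad(i\ge2),\\
X_1\Phi+\omega\,\Phi_g=u^3(X\Psi+h_1\Psi_h+g_1\Psi_g)+u\Psi+u^2\Phi .
\end{gather*}
The coefficients of $g_1$ and $h_1$ in the last equation give $\Psi_g=0$ and $\Phi_g=\Psi_h$. Denote this common derivative by $\lambda$. It depends neither on $h$ nor on $g$. So $\Psi=\lambda h+\psi$ and $\Phi=\lambda g+\vf$, where $\lambda,\vf,\psi$ are functions on $Y$, and the last equation takes the form
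\[
g\,X_1\lambda+X_1\vf=u^3h\,X\lambda+u^3X\psi+u\psi+u^2\vf .
\]
The coefficient of $h$ gives $X\lambda=0$. As $\lambda$ does not depend on the $u_i$ and $H$ is bracket-generating, $\lambda$ is constant. What remains is \eqref{star}.
\end{proof}

\begin{thm}\label{univ}
Let $\Sigma$ be a standard system of size $(m,a,J)$ on $\Omega$, with $m\ge2$. Let $l\ge4$ and $n\ge m+a+J+3l-6$. Then there exist a bracket-generating distribution $D$ of rank $l$ on an $n$-dimensional manifold $M$ and a submersion $\pi\colon M\to\Omega$ with the following property. For every $q\in M$ the algebra $\sym(D,q)$ has an abelian ideal of finite codimension that is isomorphic to the space of germs of solutions of $\Sigma$ at $\pi(q)$.
\end{thm}

\begin{proof}
Take $r=l-3$ and $e=n-m-a-3l+5\ge J-1$ in the construction above. By Lemmas~\ref{base} and~\ref{project}, the vertical symmetries form an ideal of finite codimension in $\sym(D,q)$. By Lemma~\ref{vertical}, this ideal is spanned by the Euler field of the fibers and by the fiberwise translations given by the solutions of \eqref{star}. The translations form its derived algebra, so they form an abelian ideal of $\sym(D,q)$. It remains to apply Lemma~\ref{encode}.
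\end{proof}

\begin{cor}\label{lower}
If $l\ge4$, $k\ge1$ and $n\ge22k+3l-3$, then $S_l(n)\ge2^{2^k}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{univ} to $\Sigma_k$, for which $m+a+J=22k+3$. The solution spaces of $\Sigma_k$ are finite-dimensional at all points, so the resulting distribution is rigid.
\end{proof}

\subsection{Flat distributions with large symmetry algebras}
Even for flat distributions there is no bound $C^n$ with $C$ independent of the rank. We show this by taking products of the Hankel minors that describe the symmetries in \cite{DZ3,DZL}.

\begin{prop}\label{flat}
For $l\ge4$ and $n\ge2l$ there is an $n$-dimensional graded nilpotent Lie algebra $\m$, generated by an $l$-dimensional space $\m_{-1}$, such that
\[
\lfloor l/2\rfloor^{\,n-2l+3}\le\dim\g(\m)<\infty .
\]
For $l=\lfloor n/\log n\rfloor$ the left side is $n^{(1-o(1))n}$.
\end{prop}

\begin{proof}
Let $k=l-2$ and $d=n-2k-1$. In coordinates $t$, $x_1,\dots,x_{d-1}$, $p_0,\dots,p_{k-1}$, $y_0,\dots,y_k$ put
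\[
Z=\sum_jjt^{j-1}\p_{x_j},\qquad \bX=\p_t+\sum_ip_i\p_{y_{i+1}},\qquad\bZ=Z+\sum_ip_i\p_{y_i}.
\]
The fields $\bX,\bZ,\p_{p_i}$ generate an $n$-dimensional graded nilpotent Lie algebra $\m$ and span its flat distribution. Let $\zeta=a\bX+b\bZ+\sum c_i\p_{p_i}\ne0$. If $(a,b)\ne0$, then $\ad\zeta$ is injective on $\langle\p_{p_0},\dots,\p_{p_{k-1}}\rangle$. Otherwise $[\zeta,\bX]$ and $[\zeta,\bZ]$ are independent. So $\dim\g(\m)<\infty$ by (N3).

Let $\gamma(t)=(1,t,\dots,t^{d-1})$. Let $F(x_0,\dots,x_{d-1})$ be a polynomial of degree at most $k$ on every line with direction $\gamma(t)$, for every $t$. Write
\[
f=F\bigl((0,x_1,\dots,x_{d-1})+s\gamma(t)\bigr)=\sum_{i=0}^kf_is^i .
\]
Then $\p_tf=s\,Zf$, that is, $\p_tf_0=0$, $\p_tf_{i+1}=Zf_i$ and $Zf_k=0$. These equations say that $\sum_{i\le k} f_i\p_{y_i}+\sum_{i<k}(Zf_i)\p_{p_i}$ is a symmetry. It vanishes only for $F=0$.

A minor of the Hankel matrix $(x_{i+j})$ is affine on the lines above, because the matrix $(t^{i+j})$ has rank $1$. So any product of at most $k$ minors can serve as $F$. For the lexicographic order with $x_0>x_1>\cdots$, the minor with rows $0,\dots,r-1$ and columns $j_1<\dots<j_r$ has leading monomial $x_{j_1}x_{j_2+1}\cdots x_{j_r+r-1}$. These monomials include all products of distinct variables whose indices have the same parity. Taking at most $\lfloor k/2\rfloor$ minors of each parity, we get as leading monomials all $\lfloor l/2\rfloor^d$ monomials with exponents at most $\lfloor k/2\rfloor$.
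\end{proof}

The Main Theorem is now proved. Inequalities \eqref{main3} follow from \cite[Corollary~1]{DZL} and Theorem~\ref{rank3}, and inequalities \eqref{main4} follow from Corollary~\ref{lower} and Proposition~\ref{bezout}.

\begin{thebibliography}{99}

\bibitem{AL} G.~Antonelli, E.~Le Donne, \emph{Polynomial and horizontally polynomial functions on Lie groups}, arXiv:2011.13665.

\bibitem{Bel} A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in: Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Bryant} R.~Bryant, \emph{Conformal geometry and 3-plane fields on 6-manifolds}, RIMS K\^oky\^uroku 1502 (2006), 1--15.

\bibitem{Cartan} \'E.~Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. 27 (1910), 109--192.

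\bibitem{DDZ} N.~Day, B.~Doubrov, I.~Zelenko, \emph{$G_2$ and the maximally symmetric $(3,8)$ distribution with 6-dimensional square}, arXiv:2605.25910.

\bibitem{DayZ} N.~Day, I.~Zelenko, \emph{Canonical frames for bracket generating rank 2 distributions which are not Goursat}, arXiv:2508.09307.

\bibitem{DR} B.~Doubrov, O.~Radko, \emph{Graded nilpotent Lie algebras of infinite type}, J. Lie Theory 20 (2010), 525--541.

\bibitem{DZ2} B.~Doubrov, I.~Zelenko, \emph{On local geometry of non-holonomic rank 2 distributions}, J. London Math. Soc. 80 (2009), 545--566.

\bibitem{DZ3} B.~Doubrov, I.~Zelenko, \emph{On local geometry of rank 3 distributions with 6-dimensional square}, arXiv:0807.3267.

\bibitem{DZJ} B.~Doubrov, I.~Zelenko, \emph{On local geometry of vector distributions with given Jacobi symbols}, arXiv:1610.09577.

\bibitem{DZL} B.~Doubrov, I.~Zelenko, \emph{Vector distributions with very large symmetries via rational normal curves}, arXiv:2004.07201.

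\bibitem{DZP} B.~Doubrov, I.~Zelenko, \emph{Generalized pseudo-product structures and finite type distributions via abnormal extremals}, arXiv:2605.12307.

\bibitem{Dube} T.~Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner bases}, SIAM J. Comput. 19 (1990), 750--773.

\bibitem{FR} M.~Fischer, M.~Rabin, \emph{Super-exponential complexity of Presburger arithmetic}, SIAM--AMS Proc. 7 (1974), 27--41.

\bibitem{Grig} D.~Grigoriev, \emph{Weak B\'ezout inequality for D-modules}, J. Complexity 21 (2005), 532--542; arXiv:cs/0311053.

\bibitem{Kond} M.~Kondratieva, \emph{A bound for a typical differential dimension of systems of linear differential equations}, Fundam. Prikl. Mat. 22:5 (2019), 259--269; arXiv:1802.06163.

\bibitem{Krug} B.~Kruglikov, \emph{Finite-dimensionality in Tanaka theory}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 75--90.

\bibitem{LMR} E.~Le Donne, D.~Morbidelli, S.~Rigot, \emph{Horizontally affine functions on step-2 Carnot algebras}, arXiv:2004.08129.

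\bibitem{MM} E.~Mayr, A.~Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982), 305--329.

\bibitem{Ritt} J.~F.~Ritt, \emph{Differential algebra}, Amer. Math. Soc. Colloq. Publ. 33, 1950.

\bibitem{Steinberg} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963), 33--56.

\bibitem{Tanaka} N.~Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.

\end{thebibliography}

\end{document}
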